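\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{horrocks}{Horrocks' theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\title[Projective bundles that are blow ups of projective space]{Projective bundles that are blow ups of projective space, without Hartshorne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarkar classified the smooth blow ups of a projective space that are projective bundles over another projective space, up to one family of cases, which he excluded under Hartshorne's conjecture on complete intersections. We give a short proof of the whole classification that does not need the conjecture. Such a variety is encoded by a vector bundle of rank $n$ on $\PP^n$ and a space of its sections. We compute this bundle on the exceptional fibers of the blow up, and then recover it using Horrocks' splitting theorem.
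\end{abstract}

\maketitle

\section{Introduction}

Projective bundles and blow ups along smooth centers are the simplest extremal contractions of smooth projective varieties. A Fano manifold of Picard rank $2$ has two extremal contractions, and one can ask when both are of these kinds. The first case to consider is the one where both targets are projective spaces.

Sato \cite{Sato} treated two projective bundle structures, and Sarkar \cite{Sar2} studied two blow up structures, which correspond to certain special Cremona transformations \cite{ESB}. For one structure of each kind, the classical example is the blow up of a linear subspace. Examples with nonlinear centers were given by Ray \cite{Ray}, Galkin and Nagaraj \cite{GN}, and Sarkar \cite{Sar}. Centers of small dimension were studied by Li \cite{Li}. We prove that there are no further examples.

\begin{theoremA}
Let $n,r\geq 1$, let $\phi:X\to\PP^{n+r}$ be the blow up of a smooth nonlinear subvariety $W$, and suppose that $\pi:X\to\PP^n$ is a projective bundle. Write $d$ for the degree of the forms, without common factor, that define $\pi\circ\phi^{-1}$. Then $d=2$ or $d=3$.
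\begin{enumerate}
\item For $d=2$, either $n=2$ and $W$ is a linear section of $\PP^1\times\PP^2\subset\PP^5$, with $X$ as in Example \ref{ex:segre}, or $n=4$ and $W$ is a linear section of $Gr(2,5)\subset\PP^9$, with $X$ as in Example \ref{ex:grass}.
\item For $d=3$, we have $n=3$, $r=2$, and $W\subset\PP^5$ is defined by the maximal minors of a $3\times4$ matrix of linear forms, with $X$ as in Example \ref{ex:bordiga}.
\end{enumerate}
\end{theoremA}

This list is due to Sarkar \cite[Theorem A]{Sar}. His theorem has three parts. The first settles $d=2$. The second says that for $d\geq3$, either $X$ is as in Example \ref{ex:bordiga}, or $r=n/d$ and $W$ has the Betti numbers of $\PP^{n-1}$. The third excludes the last alternative, assuming Hartshorne's conjecture. Theorem A contains all three parts and removes that assumption. We do not consider Theorems B and C of \cite{Sar}, which concern blow ups of other varieties.

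The proof in \cite{Sar} passes through the classification of globally generated bundles on $\PP^n$ with $c_1\leq5$ and several classifications of Fano bundles. It then combines the Betti numbers of $W$ with complete intersection criteria of Ionescu--Russo and Netsvetaev, a degree bound of Park, and a congruence calculation. We use none of these, and we quote no lemma from \cite{Sar}. Beyond basic facts on cohomology and Chern classes, our only tool is Horrocks' theorem, recalled in \S2.

The idea is to change the bundle under study. Write $\PP^{n+r}$ as the space of lines in $V$, and $X$ as the bundle of lines in a subbundle $\cE^*\subset V\otimes\cO_{\PP^n}$. In place of $\cE$ we consider the quotient $Q=(V\otimes\cO_{\PP^n})/\cE^*$. Up to a twist, $\pi^*Q$ is the normal bundle of $X$ in $\PP^n\times\PP^{n+r}$. The differential of the blow up therefore determines $Q$ on every exceptional fiber, and these fibers are linear subspaces of $\PP^n$. From this we deduce that $Q$ is $\cO(1)^{\oplus n}$ or $\Omega(2)$. Then $V$ is a space of matrices, and a dimension count finishes the proof.

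\section{Notations, conventions and lemmas}

The ground field is $\CC$, and varieties are irreducible. A projective bundle is the space $\PP(\cE)$ of rank one quotients of a vector bundle $\cE$. For a vector space $V$, we write $\bP(V)$ for the space of lines in $V$. A vector bundle is \emph{split} if it is a direct sum of line bundles. For a bundle $G$ on a projective space, put $H^i_*(G)=\bigoplus_{j\in\mathbb Z}H^i(G(j))$.

\begin{horrocks}[{\cite{Hor}; see \cite[Chapter I, Theorem 2.3.2]{OSS}}]
A vector bundle on $\PP^n$, $n\geq2$, is split if its restriction to some plane is split.
\end{horrocks}

We begin with two lemmas on vector bundles. The first is well known. The second uses the hyperplane argument from the usual proof of Horrocks' theorem; for related arguments with monads, see \cite{KPR}.

\begin{lemma}\label{lem:line}
Let $G$ be a vector bundle on $\PP^n$, $n\geq2$. If $G$ is trivial on some line $\ell$ and $c_2(G)=0$, then $G$ is trivial.
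\end{lemma}

\begin{proof}
By Horrocks' theorem we may restrict to a plane through $\ell$, so assume $n=2$. Let $\rho$ be the rank of $G$. Since $H^0(G(j))=0$ for $j\ll0$, the sequences
\[
0\to G(j-1)\to G(j)\to\cO_\ell(j)^{\oplus\rho}\to0
\]
give $H^0(G(j))=0$ for all $j<0$. The same holds for $G^*$, so $H^2(G)=0$ by Serre duality. As $c_1(G)=c_2(G)=0$, Riemann--Roch gives $h^0(G)\geq\chi(G)=\rho$. Hence the injection $H^0(G)\to H^0(G|_\ell)=\CC^\rho$ is bijective, and the evaluation map $\cO^{\oplus\rho}\to G$ is an isomorphism along $\ell$. Its determinant is a nonzero section of $\det G\cong\cO$, so it is an isomorphism everywhere.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $G$ be a vector bundle on $\PP^n$, $n\geq3$, whose restriction to a plane $P$ is the direct sum of $\Omega_P$ and a split bundle. Put $G'=G^*(-3)$. Then at least one of the restriction maps
\[
H^1(G)\to H^1(G|_P)\cong\CC,\qquad H^1(G')\to H^1(G'|_P)\cong\CC
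\]
is surjective.
\end{lemma}

\begin{proof}
Since $T_P(-3)\cong\Omega_P$, the statement is symmetric in $G$ and $G'$. Choose a flag of linear subspaces $P=\PP^2\subset\PP^3\subset\dots\subset\PP^n$ and put $G_i=G|_{\PP^i}$. For $i\geq3$, an equation $x$ of $\PP^{i-1}$ in $\PP^i$ gives an exact sequence
\begin{equation}\label{eq:long}
H^1_*(G_i)\xrightarrow{x}H^1_*(G_i)\xrightarrow{\alpha_i}H^1_*(G_{i-1})\xrightarrow{\beta_i}H^2_*(G_i)\xrightarrow{x}H^2_*(G_i)\to H^2_*(G_{i-1}).
\end{equation}
The spaces $H^1_*(G_i)$ and $H^2_*(G_i)$ are finite dimensional, by Serre vanishing and duality. Multiplication by $x$ raises degrees, so it is nilpotent on them. Thus if it is injective or surjective on one of these spaces, that space is zero.

The space $H^1_*(G_2)=H^1(\Omega_P)$ has dimension one, so $\alpha_3=0$ or $\beta_3=0$. If $\beta_3=0$, then $H^2_*(G_3)=0$. If $\alpha_3=0$, then $H^1_*(G_3)=0$, and $H^2_*(G'|_{\PP^3})=0$ by Serre duality. By symmetry we may assume $H^2_*(G_3)=0$. The last three terms of \eqref{eq:long} now show, by induction, that $H^2_*(G_i)=0$ for all $i\geq3$. So every $\alpha_i$ is surjective. Composing these maps in degree $0$ proves the lemma.
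\end{proof}

\noindent\textbf{Setup.} Let $n,r\geq1$ and $\dim V=n+r+1$. Let $\phi:X\to\bP(V)$ be the blow up of a smooth subvariety $W$ of codimension $s+1\geq2$, with exceptional divisor $E$. Thus $E\to W$ is a $\PP^s$-bundle. Let $\pi:X\to\PP^n$ be a $\PP^r$-bundle, and define $d$ as in Theorem A. Denote by $H_1$ and $H_2$ the pullbacks of the hyperplane classes by $\pi$ and $\phi$ respectively.

\medskip
The following numerical relations are in \cite[Lemma 2.3]{Sar}, which builds on \cite{Li}. We include the short argument.

\begin{lemma}\label{lem:num}
The class $H_2$ restricts to $\cO(1)$ on the fibers of $\pi$, and
\[
H_1=dH_2-E,\qquad n=sd.
\]
Moreover, $W$ is linear if and only if $d=1$.
\end{lemma}

\begin{proof}
Write $H_2=a\xi+bH_1$, where $\xi$ is a tautological class for $\pi$. Since $H_2$ is nef, $a\geq0$. Since $H_1^{n+1}=0$, the integer $a^r$ divides $H_2^{n+r}=1$. So $a=1$, and $\{H_1,H_2\}$ is a basis of $\Pic X$. Another basis is $\{E,H_2\}$, so $H_1=d'H_2\pm E$ for some integer $d'$. The sign is negative, because $H_1$ is nef and $E$ is negative on curves contracted by $\phi$. The sections of $H_1$ are therefore the forms of degree $d'$ vanishing on $W$. As $H_1$ is base point free, their common zero set is exactly $W$. In particular they have no common factor, so $d'=d$.

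On a line in a fiber of $\pi$, the classes $H_2$, $E$, $-K_X$ have degrees $1$, $d$, $r+1$. So the formula $-K_X=(n+r+1)H_2-sE$ gives $n=sd$.

If $d=1$, then $W$ is the zero set of linear forms. Conversely, if $W$ is linear, then $H_2-E$ is nef, and the same line gives $d\leq1$.
\end{proof}

Put $\cE=\pi_*\cO_X(H_2)$. By Lemma \ref{lem:num}, $X=\PP(\cE)$ with tautological class $H_2$. The space $V^*$ generates $\cO_X(H_2)$. It therefore generates $\cE$, since no proper subspace of $H^0(\cO_{\PP^r}(1))$ is base point free. Define a vector bundle $Q$ of rank $n$ by
\begin{equation}\label{eq:Q}
0\to\cE^*\to V\otimes\cO_{\PP^n}\to Q\to0.
\end{equation}
Each $v\in V$ gives a section of $Q$, and $(\pi,\phi)$ identifies $X$ with
\begin{equation}\label{eq:inc}
\{(p,[v])\in\PP^n\times\bP(V): v(p)=0\}.
\end{equation}
This is the zero scheme of a section of $Q\boxtimes\cO(1)$, and it has codimension $n$. Its normal bundle is therefore $\pi^*Q\otimes\cO_X(H_2)$. The next lemma is the main observation.

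\begin{lemma}\label{lem:key}
In the setup, the following hold.
\begin{enumerate}
\item[(i)] For each $w\in W$, the map $\pi$ identifies $\phi^{-1}(w)$ with an $s$-dimensional linear subspace $\Pi=\Pi_w$ of $\PP^n$, and
\[
Q|_\Pi\cong T_\Pi(-1)\oplus\cO_\Pi(1)^{\oplus(n-s)}.
\]
\item[(ii)] If $d\geq2$, then $H^1(Q^*(-1))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T_w$ be the tangent space of $\bP(V)$ at $w$, and let $N_w=T_w/T_wW$, so that $\phi^{-1}(w)=\bP(N_w)$. The class $H_1=dH_2-E$ restricts to $\cO(1)$ on this fiber, so $\pi$ embeds it linearly. As $H_2$ is trivial on $\Pi$, the normal sequence of \eqref{eq:inc} restricts to
\[
0\to T_X|_\Pi\xrightarrow{(d\pi,\,d\phi)}T_{\PP^n}|_\Pi\oplus(T_w\otimes\cO_\Pi)\to Q|_\Pi\to0.
\]
It follows that the two maps
\[
T_{\PP^n}|_\Pi\to Q|_\Pi\qquad\text{and}\qquad d\phi:T_X|_\Pi\to T_w\otimes\cO_\Pi
\]
have isomorphic cokernels, and that $d\pi$ identifies their kernels.

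In local coordinates the blow up is $(z,u,y_1,\dots,y_s)\mapsto(z,u,uy_1,\dots,uy_s)$, where $z$ denotes coordinates along $W$ and $E=\{u=0\}$. So at a point $[\nu]\in\bP(N_w)$, the kernel of $d\phi$ is the tangent space of $\Pi$, and the image of $d\phi$ is the preimage in $T_w$ of the line $\CC\nu\subset N_w$. Hence on $\Pi$ the kernel is $T_\Pi$, and the cokernel is $(N_w\otimes\cO_\Pi)/\cO_\Pi(-1)=T_\Pi(-1)$. We obtain an exact sequence
\[
0\to T_{\PP^n}|_\Pi/T_\Pi\to Q|_\Pi\to T_\Pi(-1)\to0.
\]
Its first term is $\cO_\Pi(1)^{\oplus(n-s)}$, and it splits because $H^1(\Omega_\Pi(2))=0$.

(ii) The dual of \eqref{eq:Q}, twisted by $\cO(-1)$, gives
\[
H^1(Q^*(-1))\cong H^0(\cE(-1))=H^0(X,H_2-H_1).
\]
This vanishes, since $H_2$ is nef and $(H_2-H_1)\cdot H_2^{n+r-1}=1-d<0$.
\end{proof}

\noindent\textbf{Two spaces of matrices.} We now describe the two bundles that will occur as $Q$, using the matrix models of \cite{GN}. Let $s\in\{1,2\}$, and let $n\geq2s$ be a multiple of $s$. Define bundles on $\PP^n$ by the following table.
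\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
s&Q_s&M_s=H^0(Q_s)&F_s\\ \hline
1&\cO(1)^{\oplus n}&n\times(n+1)\text{ matrices}&T_{\PP^n}(-1)^{\oplus n}\\
2&\Omega_{\PP^n}(2)\subset\cO(1)^{\oplus(n+1)}&\text{alternating matrices of size }n+1&\wedge^2(T_{\PP^n}(-1))
\end{array}
\]
In both cases the matrix $A$ is the section $x\mapsto Ax$, whose zero locus is $\bP(\ker A)$. These sections generate $Q_s$. The ones vanishing at $[x]$ are the linear maps $\CC^{n+1}/\CC x\to\CC^n$ if $s=1$, and the alternating forms on $\CC^{n+1}/\CC x$ if $s=2$. So the kernel of $M_s\otimes\cO\to Q_s$ is $F_s^*$.

Call a subspace $V\subset M_s$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $V$ generates $Q_s$, and
\item[(b)] $\dim\ker A\leq s+1$ for every nonzero $A\in V$.
\end{enumerate}
For such a $V$, put
\[
X_V=\{([x],[A])\in\PP^n\times\bP(V):Ax=0\}.
\]
By (a), this scheme is the projective bundle $\PP(\cE)$, where $\cE^*=\ker(V\otimes\cO\to Q_s)$, and it has the same dimension as $\bP(V)$. The snake lemma gives $F_s^*/\cE^*\cong(M_s/V)\otimes\cO$. So, with $k=\dim M_s/V$, there is an exact sequence of vector bundles
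\begin{equation}\label{eq:F}
0\to\cO_{\PP^n}^{\oplus k}\to F_s\to\cE\to0.
\end{equation}

The following count is a variant of the one in \cite[Lemma 2.8 and Theorem 4.1]{Sar}.

\begin{lemma}\label{lem:count}
If $V\subset M_s$ is admissible, then one of the following holds:
\begin{enumerate}
\item[(i)] $s=1$, $n=2$ and $4\leq\dim V\leq6$;
\item[(ii)] $s=2$, $n=4$ and $7\leq\dim V\leq10$;
\item[(iii)] $s=1$, $n=3$ and $\dim V=6$.
\end{enumerate}
In each of these cases a general subspace of the given dimension is admissible.
\end{lemma}

\begin{proof}
A linear subspace meeting a closed cone $C$ only at the origin has dimension at most $\codim C$, and a general subspace of such a dimension meets $C$ only at the origin. Recall also that $p\times q$ matrices of rank at most $\rho$ have codimension $(p-\rho)(q-\rho)$, and that alternating matrices of size $q$ and rank at most $2\rho$ have codimension $\binom{q-2\rho}{2}$.

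Let $Z\subset M_s^*$ be the cone of functionals $A\mapsto y^tAx$, that is, of functionals that factor through a fiber of $Q_s$. Condition (a) says that $V^\perp\cap Z=0$, which forces $\dim V\geq\dim Z$. For $s=1$, the cone $Z$ consists of the tensors $y\otimes x$ and has dimension $2n$. For $s=2$, it consists of the bivectors $y\wedge x$ and has dimension $2n-1$.

Condition (b) says that $V\cap S=0$, where $S\subset M_s$ is the cone of matrices of rank at most $n-2s$. (For $s=2$, note that both $n$ and the rank are even.) The codimension of $S$ is $6$ for $s=1$ and $10$ for $s=2$. We conclude that
\[
2n\leq\dim V\leq6\quad(s=1),\qquad\qquad 2n-1\leq\dim V\leq10\quad(s=2).
\]
Since $n\geq2s$ and $s\mid n$, this is the stated list. When these inequalities hold, (a) and (b) each hold for a general $V$.
\end{proof}

The last lemma identifies the center of the blow up, and shows that every admissible subspace gives an example. Let $W_0\subset\bP(M_s)$ be defined by the maximal minors if $s=1$, and by the principal Pfaffians of size $n$ if $s=2$. Its points are the matrices of rank less than $n$.

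\begin{lemma}\label{lem:blow}
Let $V\subset M_s$ be admissible. Then the scheme $W=\bP(V)\cap W_0$ is a smooth nonlinear subvariety of $\bP(V)$ of codimension $s+1$, and $X_V\to\bP(V)$ is its blow up. The associated degree is $d=n/s$.
\end{lemma}

\begin{proof}
Outside $W$ the kernels form a line bundle, so the projection is an isomorphism there. At a point $w\in W$ the matrix has rank $n-s$, by (b). On a neighborhood $U$ of $w$, row and column operations (performed simultaneously if $s=2$) turn the matrix into the direct sum of an invertible block and
\[
\begin{pmatrix}-f_1&f_0\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}0&-f_2&f_1\\ f_2&0&-f_0\\ -f_1&f_0&0\end{pmatrix},
\]
where the $f_i$ are regular functions vanishing at $w$. Thus, over $U$,
\[
W=\{f_0=\dots=f_s=0\},\qquad X_V\cong\{f_iy_j=f_jy_i\text{ for all }i,j\}\subset U\times\PP^s.
\]
Suppose the $df_i$ are linearly dependent at $w$. After the same linear change of the $f_i$ and the $y_i$, we may assume $df_1(w)=0$. In the chart $y_0=1$, the scheme $X_V$ is defined by the $s$ functions $f_i-y_if_0$, $1\leq i\leq s$. The first has zero differential at $(w,0)$. This is impossible, as $X_V$ is smooth of dimension $\dim U$.

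So $W$ is smooth of codimension $s+1$, and the displayed equations are those of its blow up. By Lemma \ref{lem:count}, $\cE$ has rank $\dim V-n\geq2$. Hence $X_V$ has Picard rank $2$, and $W$ is nonempty and connected. Finally, Lemma \ref{lem:num} gives $d=n/s\geq2$, so $W$ is nonlinear.
\end{proof}

\section{Examples}

The first example is the classical one, which Theorem A excludes by hypothesis. The other three are the varieties $X_V=\PP(\cE)$ in the three cases of Lemma \ref{lem:count}. Their descriptions follow from \eqref{eq:F} and Lemma \ref{lem:blow}. The numbering agrees with \cite[\S3]{Sar}.

\begin{example}\label{ex:linear}
Blowing up a linear $\PP^{r-1}\subset\PP^{n+r}$ gives $\PP(\cO_{\PP^n}^{\oplus r}\oplus\cO_{\PP^n}(1))$. Here $d=1$.
\end{example}

\begin{example}\label{ex:segre}
Take $s=1$, $n=2$, and an admissible $V$ of codimension $k\in\{0,1,2\}$. Then
\[
0\to\cO_{\PP^2}^{\oplus k}\to T_{\PP^2}(-1)^{\oplus2}\to\cE\to0
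\]
is exact, and $W_0$ is the Segre threefold $\PP^1\times\PP^2\subset\PP^5$. The variety $\PP(\cE)$ is the blow up of $\bP(V)\cong\PP^{5-k}$ along the smooth linear section $\bP(V)\cap W_0$, of codimension $2$. Here $d=2$.
\end{example}

\begin{example}\label{ex:grass}
Take $s=2$, $n=4$, and an admissible $V$ of codimension $k\in\{0,1,2,3\}$. Then
\[
0\to\cO_{\PP^4}^{\oplus k}\to\wedge^2(T_{\PP^4}(-1))\to\cE\to0
\]
is exact, and $W_0$ is $Gr(2,5)\subset\PP^9$ in its Pl\"ucker embedding. The variety $\PP(\cE)$ is the blow up of $\bP(V)\cong\PP^{9-k}$ along the smooth linear section $\bP(V)\cap W_0$, of codimension $3$. Here $d=2$.
\end{example}

\begin{example}\label{ex:bordiga}
Take $s=1$, $n=3$, and an admissible $V$. Thus $V$ is a $6$-dimensional space of $3\times4$ matrices that generates $\cO_{\PP^3}(1)^{\oplus3}$ and contains no matrix of rank $1$. Then
\[
0\to\cO_{\PP^3}^{\oplus6}\to T_{\PP^3}(-1)^{\oplus3}\to\cE\to0
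\]
is exact, and $\PP(\cE)$ is the blow up of $\bP(V)\cong\PP^5$ along the smooth threefold of matrices of rank $2$, a Bordiga threefold. Here $d=3$.
\end{example}

\begin{remark}
Example \ref{ex:segre} is due to Ray \cite{Ray}. The case $k=0$ of Example \ref{ex:grass} appears in \cite{GN}; its other cases and Example \ref{ex:bordiga} appear in \cite{Sar}. For $s=2$, choosing $V^\perp$ to avoid the decomposable bivectors is the idea behind Tango's bundles; see \cite[Chapter I, \S4.3]{OSS}.
\end{remark}

\section{Proofs}

Theorem A will follow from the determination of $Q$.

\begin{theorem}\label{thm:Q}
In the setup, suppose $d\geq2$. Then either $s=1$ and $Q\cong\cO_{\PP^n}(1)^{\oplus n}$, or $s=2$ and $Q\cong\Omega_{\PP^n}(2)$.
\end{theorem}

\begin{proof}
\textbf{Case 1: $s=1$.} Here $n=d\geq2$. Put $G=Q(-1)$. On a line we have $T(-1)\cong\cO(1)$, so $G$ is trivial on every line $\Pi_w$, by Lemma \ref{lem:key}(i). In view of Lemma \ref{lem:line}, it suffices to show that $c_2(G)$, regarded as an integer $\gamma$, is zero.

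The bundle $(\pi^*G)|_E$ is trivial on the fibers of the $\PP^1$-bundle $E\to W$. By cohomology and base change, it is the pullback of a vector bundle $G_W$ on $W$.

The divisor $E$ has degree $d>0$ on lines in the fibers of $\pi$, so it meets every fiber. Thus the lines $\Pi_w$ cover $\PP^n$, and we can choose $w,w'\in W$ with $\Pi_w\neq\Pi_{w'}$. Let $C\subset W$ be an irreducible curve through $w$ and $w'$, and let $\Sigma=\phi^{-1}(C)$, an irreducible surface. Its image $\pi(\Sigma)$ is irreducible and contains two distinct lines, so it is a surface, and $H_1^2\cdot\Sigma>0$. On the other hand, $\phi$ maps $\Sigma$ onto a curve, so the projection formula gives
\[
\gamma\,(H_1^2\cdot\Sigma)=c_2(\pi^*G)\cdot\Sigma=c_2(G_W)\cdot\phi_*[\Sigma]=0.
\]
Hence $\gamma=0$.

\medskip
\noindent\textbf{Case 2: $s\geq2$.} Here $n=sd\geq4$. Put $G=Q(-2)$, and fix a subspace $\Pi=\Pi_w$ and a plane $P\subset\Pi$. We have $T_\Pi|_P\cong T_P\oplus\cO_P(1)^{\oplus(s-2)}$ and $T_P(-3)\cong\Omega_P$. So Lemma \ref{lem:key}(i) gives
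\begin{align*}
G|_\Pi&\cong T_\Pi(-3)\oplus\cO_\Pi(-1)^{\oplus(n-s)},\\
G|_P&\cong\Omega_P\oplus\cO_P(-2)^{\oplus(s-2)}\oplus\cO_P(-1)^{\oplus(n-s)}.
\end{align*}
By Lemma \ref{lem:key}(ii), $H^1(G^*(-3))=H^1(Q^*(-1))=0$. Lemma \ref{lem:plane} therefore shows that
\begin{equation}\label{eq:onto}
H^1(G)\to H^1(G|_P)=H^1(\Omega_P)\cong\CC
\end{equation}
is surjective. This map factors through $H^1(G|_\Pi)=H^1(T_\Pi(-3))$, which is zero for $s\geq3$ by the Euler sequence. Hence $s=2$.

Now we kill this cohomology class by an extension, following Horrocks. Using \eqref{eq:onto}, lift the class of the Euler sequence
\[
0\to\Omega_P\to\cO_P(-1)^{\oplus3}\to\cO_P\to0
\]
to an element of $H^1(G)=\operatorname{Ext}^1(\cO_{\PP^n},G)$. The lift defines an extension of vector bundles
\[
0\to G\to B\to\cO_{\PP^n}\to0
\]
with $B|_P\cong\cO_P(-1)^{\oplus3}\oplus\cO_P(-1)^{\oplus(n-2)}$. By Horrocks' theorem, $B\cong\cO_{\PP^n}(-1)^{\oplus(n+1)}$. The surjection $B\to\cO_{\PP^n}$ is given by $n+1$ linear forms with no common zero, and these must form a basis of $H^0(\cO_{\PP^n}(1))$. So the extension is the Euler sequence of $\PP^n$, and $G\cong\Omega_{\PP^n}$.
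\end{proof}

\begin{proof}[Proof of Theorem A]
Since $X$ has Picard rank $2$, the center $W$ has codimension at least $2$, and we are in the setup. By Lemma \ref{lem:num}, $d\geq2$ and $n=sd$. By Theorem \ref{thm:Q}, $s\in\{1,2\}$ and $Q\cong Q_s$.

Let $v\in V$ be nonzero. By \eqref{eq:inc}, the zero locus of the corresponding section of $Q$ is a fiber of $\phi$, so it has dimension at most $s<n$. Hence $V\to H^0(Q)\cong M_s$ is injective, and its image satisfies (b). It satisfies (a) by \eqref{eq:Q}. Thus $V$ is admissible, and \eqref{eq:inc} identifies $X$, $\pi$, $\phi$ with $X_V$ and its two projections. The center $W$ is the locus over which $\phi$ is not an isomorphism, so $W=\bP(V)\cap W_0$ by Lemma \ref{lem:blow}.

Cases (i), (ii), (iii) of Lemma \ref{lem:count} now give Examples \ref{ex:segre}, \ref{ex:grass}, \ref{ex:bordiga}, with $d=n/s$ equal to $2$, $2$, $3$ respectively.
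\end{proof}

\end{document}
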